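\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Energy--critical waves with nonlinear boundary conditions]{Energy--critical waves with nonlinear Neumann and hyperbolic dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
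$$\begin{cases}
u_{tt}-\Delta u=f(u)&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu u+\kappa\,(u_{tt}-\Delta_\Gamma u+\beta|u_t|^{\mu-2}u_t)=g(u)&\text{on }(0,\infty)\times\Gamma,
\end{cases}$$
where $\Omega\subset\R^3$ is any smooth bounded domain, $\Gamma=\partial\Omega$, $\kappa\in\{0,1\}$ and $\beta\ge0$. We prove local Hadamard well--posedness in the energy space up to the critical growths, which are quintic for $f$ and, in the Neumann case $\kappa=0$, cubic for $g$. No damping is needed, although the Neumann problem violates the uniform Lopatinski condition. For defocusing powers all solutions are global. For focusing powers both exponents are optimal. The main tool is a scale invariant Strichartz estimate for the boundary traces of Neumann waves.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Presentation of the problem and literature overview}
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward normal $\nu$. We consider
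\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u=f(u)&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu u+\kappa\,(u_{tt}-\Delta_\Gamma u+\beta|u_t|^{\mu-2}u_t)=g(u)&\text{on }(0,\infty)\times\Gamma,\\
u(0)=u_0,\quad u_t(0)=u_1,
\end{cases}
\end{equation}
where $\kappa\in\{0,1\}$, $\beta\ge0$, $\mu>1$, and $\Delta_\Gamma$ is the Laplace--Beltrami operator. For $\kappa=1$ the boundary carries mass and tension. This hyperbolic dynamical condition was studied by Vitillaro \cite{V1,V2,V3}. For $\kappa=0$ we have the undamped nonlinear Neumann condition, which goes back at least to Lasiecka and Stahel \cite{LS}. Its damped version has a large literature, see \cite{BL1,BL2,CDL,LT,V0}.

In the existing well--posedness theory for both conditions, a strong source is admitted only if a strong damping acts in the same place. For Neumann boundary sources there is a structural reason. The uniform Lopatinski condition fails, and the trace of a linear wave of finite energy is in general only in $H^{2/3}((0,T)\times\Gamma)$, see Tataru \cite{Ta}. So the work $\int\!\!\int_\Gamma g(u)u_t$ has no evident meaning, unless a boundary damping makes $u_t$ a function on $\Gamma$.

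This leaves open whether damping is needed for well--posedness, or whether the Sobolev exponents are the only limit. We prove that the second alternative holds.

\subsection{A family of model problems}
In this section we take
\begin{equation}\label{model}
f(u)=\gamma|u|^{p-2}u,\quad g(u)=\delta|u|^{q-2}u-c_0u,\qquad \gamma,\delta\in\R,\ \ c_0\ge0,\ \ p,q\ge2 .
\end{equation}
General nonlinearities are treated in Section \ref{s5}. We set
\begin{align*}
V&=H^1(\Omega),&H^0&=L^2(\Omega)&&\text{if }\kappa=0,\\
V&=\{u\in H^1(\Omega):u_{|\Gamma}\in H^1(\Gamma)\},&H^0&=L^2(\Omega)\times L^2(\Gamma)&&\text{if }\kappa=1,
\end{align*}
and $\cH=V\times H^0$, $U=(u,u')$, $U_0=(u_0,u_1)$. Let $F,G$ be the primitives of $f,g$ that vanish at $0$, and let
\begin{gather*}
a(u,\varphi)=\int_\Omega\nabla u\cdot\nabla\varphi+\kappa\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma\varphi,\\
\cE(U)=\tfrac12\|u'\|_{H^0}^2+\tfrac12a(u,u)-\int_\Omega F(u)-\int_\Gamma G(u).
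\end{gather*}
When $\gamma\delta\ne0$, the energy $\cE$ is finite on all of $\cH$ exactly when
\begin{equation}\label{range}
p\le6,\qquad\text{and}\qquad q\le4\ \text{ if }\kappa=0 .
\end{equation}
By a \emph{solution} in $[0,T]$ we mean a function $u$ with $U\in C([0,T];\cH)$, $U(0)=U_0$, $\kappa\beta u_t\in L^\mu((0,T)\times\Gamma)$ and
\begin{equation}\label{S}
\|u\|_S:=\|u\|_{L^5(0,T;L^{10}(\Omega))}+\|u\|_{L^{10/3}(0,T;L^{10}(\Gamma))}<\infty,
\end{equation}
such that, for all $\varphi\in V$ and in the sense of distributions in $t$,
\begin{equation}\label{weak}
\frac d{dt}(u',\varphi)_{H^0}+a(u,\varphi)+\kappa\beta\int_\Gamma|u_t|^{\mu-2}u_t\varphi=\int_\Omega f(u)\varphi+\int_\Gamma g(u)\varphi .
\end{equation}

\subsection{Known results}
For $\kappa=1$ and no interior damping, the theory of \cite{V1,V2} requires $p\le4$. The absence of a local theory outside the range of those papers is pointed out in \cite[\S1.2]{V3}.

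For $\kappa=0$ the results of \cite{BL1,BL2,CDL,V0} need a boundary damping, whose order $\mu$ is tied to the source by a restriction of the type $(q-1)\mu/(\mu-1)\le4$. Without damping, compactness gives weak solutions in the defocusing case, but it gives neither uniqueness nor conservation of energy. We know of no earlier well--posedness result for an undamped energy--critical boundary source.

For \emph{homogeneous} Dirichlet or Neumann conditions, the defocusing quintic equation is globally well posed by the theorems of Burq, Lebeau and Planchon \cite{BLP} and of Burq and Planchon \cite{BP}. The Strichartz estimates behind them were extended by Blair, Smith and Sogge \cite{BSS}. Nonlinear Neumann conditions for Schr\"odinger equations in a half--space are studied in \cite{GS}.

\subsection{Main results}

\begin{theorem}[\bf Local Hadamard well--posedness]\label{T1}
Let \eqref{model} and \eqref{range} hold. For every $U_0\in\cH$ problem \eqref{P} has a unique maximal solution, defined in $[0,T_{\max})$, and
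\begin{equation}\label{EI}
\cE(U(t))+\kappa\beta\int_0^t\!\!\int_\Gamma|u_t|^\mu=\cE(U_0).
\end{equation}
If $U_0^n\to U_0$ in $\cH$ and $T<T_{\max}$, then $T^n_{\max}>T$ for large $n$, $U^n\to U$ in $C([0,T];\cH)$, and $\|u^n-u\|_S\to0$. If the inequalities in \eqref{range} are strict and $T_{\max}<\infty$, then $\varlimsup_{t\to T_{\max}^-}\|U(t)\|_\cH=\infty$.
\end{theorem}

\begin{theorem}[\bf Global existence]\label{T2}
Let \eqref{model} and \eqref{range} hold with $\gamma,\delta\le0$. Then $T_{\max}=\infty$ for every $U_0\in\cH$. In particular the doubly critical problem
$$u_{tt}-\Delta u+u^5=0\ \text{ in }\Omega,\qquad\partial_\nu u+u^3=0\ \text{ on }\Gamma$$
is globally well posed in $H^1(\Omega)\times L^2(\Omega)$.
\end{theorem}

To state optimality we use a wider class. An \emph{energy solution} has $U$ weakly continuous in $\cH$, has bounded potential energy, satisfies \eqref{weak} for all $\varphi\in V$ of finite potential energy, and satisfies $\cE(U(t))\le\cE(U_0)$ a.e.

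\begin{theorem}[\bf Blow--up and optimality]\label{T3}
Let \eqref{model} hold with $\gamma,\delta\ge0$ and $p,q>2$, and let $\kappa\beta=0$.
\begin{enumerate}
\item[(i)] If \eqref{range} holds and $\cE(U_0)<0$, then $T_{\max}<\infty$.
\item[(ii)] Suppose that $\gamma>0$ and $p>6$, or that $\kappa=0$, $\delta>0$ and $q>4$. Then there are smooth $u_0^n\to0$ in $V$ and times $T_n\to0$ such that no energy solution with data $(u_0^n,0)$ exists in $[0,T_n]$.
\end{enumerate}
\end{theorem}

The Neumann case rests on the following linear estimate. Let $A=1-\Delta$ with the homogeneous Neumann condition, and let $\Lambda=A^{1/2}$. We call $(\rho,r)$ \emph{admissible} if $2<r<\infty$ and $3/\rho+1/r=1$, and we put $s(\rho,r)=\frac32-\frac1\rho-\frac2r$.

\begin{theorem}[\bf Strichartz estimates for traces]\label{T4}
If $(\rho,r)$ is admissible, then
$$\|(e^{\pm it\Lambda}\varphi)_{|\Gamma}\|_{L^\rho(0,1;L^r(\Gamma))}\le C\|\Lambda^{s(\rho,r)}\varphi\|_{L^2(\Omega)}.$$
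\end{theorem}

Taking traces in the interior estimates of \cite{BSS} reaches only $3/\rho+2/r\le1$. For the cubic boundary source we use the pairs $(5,5/2)$ and $(10/3,10)$, and both lie on the admissible line.

\begin{remark}
Uniqueness is proved in the class \eqref{S}, in analogy with \cite{BLP,BP}. We do not treat interior damping, a Dirichlet part of the boundary, or other dimensions.
\end{remark}

\begin{remark}
Several ideas come from earlier work. The decomposition in normal frequency and its time scales are due to Smith and Sogge \cite{SmSo}, see also \cite{BSS}. Tataru \cite{Ta} showed that the trace improves away from the characteristic set of the wave operator of $\Gamma$. We join these two ideas by a flux identity, and we need no boundary parametrix. Fractional time derivatives and contraction in a weaker metric were used for Schr\"odinger equations in \cite{Pe} and \cite{Ka}. Section \ref{s6} adapts the non--concentration argument of Struwe, Grillakis and Shatah--Struwe \cite{SS}, with the exterior energy decay of \cite[Chapter 5]{Tao}. Theorem \ref{T3} follows from Levine's method \cite{Le}.
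\end{remark}

\subsection{Organization of the paper}
Section \ref{s2} collects the results that we quote. Theorem \ref{T4} is proved in Section \ref{s3}. Section \ref{s4} treats problems with given forcing terms, and Section \ref{s5} contains the local theory. In Section \ref{s6} we exclude concentration and prove Theorems \ref{T1}--\ref{T3}.

\section{Background}\label{s2}

\subsection{Notation}
The norms of $L^r(\Omega)$ and $L^r(\Gamma)$ are $\|\cdot\|_r$ and $\|\cdot\|_{r,\Gamma}$. The trace operator is $\Tr$, and it is often omitted. Throughout, $I=[t_0,t_1]$ has length $|I|\le1$, and $L^\rho L^r(Y)=L^\rho(I;L^r(Y))$. For an interval $J$, $nJ$ is the concentric interval $n$ times as long. For $\la=1,2,4,\dots$ we set $\Pi_\la=1_{[\la,2\la)}(\Lambda)$. For any $\la\ge1$ we set $R_\la=(A+\la^2)^{-1}$. A pair $\Phi=(\xi,\eta)$ of functions on $\Omega$ and $\Gamma$ is identified with the functional $\varphi\mapsto\int_\Omega\xi\varphi+\int_\Gamma\eta\varphi$. Constants in $\ls$ do not depend on time intervals, on frequencies, or on the parameter $\theta$ introduced below.

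\subsection{Known estimates}
\begin{enumerate}
\item[(K1)] If $2\le r<\infty$ and $3/\rho+2/r\le1$, then
$\|e^{\pm it\Lambda}\varphi\|_{L^\rho L^r(\Omega)}\ls\|\Lambda^{\frac32-\frac1\rho-\frac3r}\varphi\|_2$. The same holds for $\Lambda_D=\sqrt{-\Delta}$ with the Dirichlet condition. This is \cite[Theorem 1.1]{BSS}; the mass term in $A$ is handled by Duhamel's formula. We use $(7,7/2)$ and $(4,10)$ for $\Lambda$, and $(4,12)$ for $\Lambda_D$.
\item[(K2)] If $2<r<\infty$ and $2/\rho+1/r=1/2$, then
$\|e^{\pm it\sqrt{-\Delta_\Gamma}}\psi\|_{L^\rho L^r(\Gamma)}\ls\|\psi\|_{H^{1-2/r-1/\rho}(\Gamma)}$. These are the estimates of Kapitanski and of \cite{MSS} on a closed surface, see \cite[\S1]{BSS}.
\item[(K3)] If an integral operator is bounded from $L^{\rho_0}(I;X)$ to $L^{\rho_1}(I;Y)$ with $\rho_0<\rho_1$, then so is its retarded part, with norm larger by at most a factor $C(\rho_0,\rho_1)$ \cite{CK}.
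\item[(K4)] $\|\partial_\nu e^{\pm it\Lambda_D}\varphi\|_{L^2(I\times\Gamma)}\ls\|\Lambda_D\varphi\|_2$ \cite{LLT}.
\item[(K5)] The kernel of $R_\la$ is bounded on $\overline\Omega\times\overline\Omega$ by $k_\la=Ce^{-c\la|x-x'|}/|x-x'|$. This is the Laplace transform of the Gaussian bound for the Neumann heat kernel \cite[Theorem 3.2.9]{Da}.
\end{enumerate}
For $Y\in\{\Omega,\Gamma\}$ and $d=\dim Y$, (K5) gives
\begin{equation}\label{res}
\|R_\la(\xi,\eta)\|_{L^{10}(Y)}\ls\la^{-d/10}\big(\la^{1/7}\|\xi\|_{7/5}+\la^{1/5}\|\eta\|_{5/3,\Gamma}\big).
\end{equation}
For $\eta$ and $Y=\Gamma$ this is the Hardy--Littlewood--Sobolev inequality. In the other three cases write $k_\la=k_\la^\alpha k_\la^{1-\alpha}$, with $1-d/10<\alpha<6/7$ for $\xi$ and $7/10<\alpha<4/5$ for $\eta$, and use the inequalities of H\"older and Minkowski.

\subsection{An elementary result}
The next lemma is a form of Hedberg's trick.

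\begin{lemma}\label{sum}
Let $s_0s_1<0$ and $(1-\vartheta)s_0+\vartheta s_1=0$. Let $\frac1\rho=\frac{1-\vartheta}{\rho_0}+\frac\vartheta{\rho_1}$ and $\frac1r=\frac{1-\vartheta}{r_0}+\frac\vartheta{r_1}$, with $\rho_i,r_i\in[1,\infty]$. Suppose that $\la_j=2^j\la_0$ and $\|y_j\|_{L^{\rho_i}L^{r_i}}\le\la_j^{s_i}c^i_j$ for $i=0,1$. Then
$$\Big\|\sum_j|y_j|\Big\|_{L^\rho L^r}\ls\|c^0\|_{\ell^{m_0}}^{1-\vartheta}\|c^1\|_{\ell^{m_1}}^\vartheta,\qquad m_i=\min\{\rho_i,r_i\}.$$
For functions of $t$ alone one can take $m_i=\rho_i$.
\end{lemma}
\begin{proof}
Let $M_i=\sup_j\la_j^{-s_i}|y_j|$. Summing two geometric series gives $\sum|y_j|\ls M_0^{1-\vartheta}M_1^\vartheta$. Bounding the supremum by the $\ell^{m_i}$ norm and using Minkowski's inequality gives $\|M_i\|_{L^{\rho_i}L^{r_i}}\le\|c^i\|_{\ell^{m_i}}$. Now apply H\"older's inequality.
\end{proof}

\section{Strichartz estimates for boundary traces}\label{s3}

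We split the trace into a nearly glancing part, which is small on short intervals, and a transversal part, which satisfies a scale invariant $L^2$ bound in time.

\begin{proposition}\label{split}
For dyadic $\la\ge1$ and $\theta\in(0,1]$ there are linear operators $T^\flat_\la,T^\sharp_\la$ on the range of $\Pi_\la$ such that $T^\flat_\la+T^\sharp_\la=\Tr$ and $\|T_\la^\flat\|_{L^2(\Omega)\to L^2(\Gamma)}\ls\la^{1/2}$, with the following property. If $u=e^{\pm it\Lambda}\Pi_\la\varphi$, $\|\varphi\|_2\le1$, $|I|\le\theta$ and $(\rho,r)$ is admissible, then
\begin{equation}\label{fs}
\|T^\flat_\la u\|_{L^\rho L^r(\Gamma)}\ls\theta^{1/\rho}\la^{s(\rho,r)},\qquad
\|T^\sharp_\la u\|_{L^2L^r(\Gamma)}\ls\theta^{-1/2}\la^{1-2/r}.
\end{equation}
\end{proposition}

\begin{proof}
We may take the sign $+$ and $|I|=\theta$. By elliptic regularity, $\|\partial_t^ju(t)\|_{H^l(\Omega)}\ls\la^{j+l}$.

\emph{Step 1: the decomposition.} In boundary normal coordinates $(z,y)\in[0,z_0)\times\Gamma$ we have $\Delta=\partial_z^2+L(z)$ up to first order terms. Here $L(z)$ is a second order operator on $\Gamma$, symmetric in $L^2(\Gamma)$, and $L(0)=\Delta_\Gamma$. Extend $L$ smoothly to $z\ge0$, constant for large $z$, and then evenly to $\R$. Let $\chi\in C_c^\infty([0,z_0))$ equal $1$ near $0$, and put
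$$\cT=1-\la^{-2}\Delta_\Gamma,\qquad w=\cT[\chi(|z|)u(t,|z|,y)],\qquad P=\partial_t^2-\partial_z^2-L(z).$$
By the Neumann condition, $w(t)\in H^2(\R\times\Gamma)$. The commutator $[L,\Delta_\Gamma]$ has order three. Hence, with $\|\cdot\|$ the norm of $L^2(\R_z\times\Gamma)$, both $\tilde w=w$ and $\tilde w=\la^{-1}w_t$ satisfy, at each time,
\begin{equation}\label{adm}
\|\tilde w\|+\la^{-1}\|\tilde w_t\|+\la^{-1}\|P\tilde w\|+\la^{-2}\|\tilde w\|_{L^2(\R;H^2(\Gamma))}\ls1 .
\end{equation}

Let $k_0=\la^{2/3}$, let $k$ run over $2^jk_0$ with $j\ge0$, and set $\tau_k=\min\{k/\la,1\}\ge\la^{-1/3}$. Fix an even $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $Q_{k_0}=\chi_0(D_z/k_0)$, and $Q_k=\chi_0(D_z/k)-\chi_0(2D_z/k)$ for $k>k_0$. For $k>k_0$ write $Q_k=Q_k^++Q_k^-$ according to the sign of the frequency. Define
$$v_k=(Q_kw)_{|z=0},\qquad T_\la^\flat u=\cT^{-1}\sum_{k\le\theta\la}v_k,\qquad T_\la^\sharp u=\cT^{-1}\sum_{k>\theta\la}v_k .$$
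These operators act at fixed time, and their sum is $\Tr$. The $L^2$ bound for $T_\la^\flat$ is Bernstein's inequality in $z$.

\emph{Step 2: commutators.} We claim that
\begin{equation}\label{comm}
\sum_{k>k_0}k^2\|[Q_k^\pm,L]\tilde w\|^2\ls\|\tilde w\|^2_{L^2(\R;H^2(\Gamma))}.
\end{equation}
The kernel of $k[Q_k^\pm,L]$ is $k^2K(k(z-z'))(L(z')-L(z))$, with $K$ a fixed Schwartz function. As operators from $H^2(\Gamma)$ to $L^2(\Gamma)$,
$$L(z')-L(z)=(z'-z)L'(z)+O(|z-z'|^2)+O(|z-z'|1_{zz'<0}).$$
The first term gives $L'(z)$ composed with a bounded multiplier supported at frequencies of size $k$, so it is square summable by Plancherel's theorem. The second gives an operator of norm $O(1/k)$. For the third, the sum over $k$ of the norms of the kernels is $\ls(|z|+|z'|)^{-1}$, and Hilbert's inequality applies. This proves \eqref{comm}.

Set $c_{k_0}=1$ and, for $k>k_0$,
$$c_k(t)=\frac{k_0}k+\sum_{\pm,\tilde w}\big(\|Q_k^\pm\tilde w\|+\la^{-1}\|Q_k^\pm\tilde w_t\|+\tau_k\la^{-1}\|PQ_k^\pm\tilde w\|\big).$$
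Since $PQ_k^\pm=Q_k^\pm P+[Q_k^\pm,L]$, \eqref{adm} and \eqref{comm} give
\begin{equation}\label{ck}
\sum_kc_k(t)^2\ls1\qquad\text{for all }t.
\end{equation}

\emph{Step 3: the flux.} Let $\Box_\Gamma=\partial_t^2-\Delta_\Gamma$ and
$$e_k(t)=\|v_k\|_{2,\Gamma}+\la^{-1}\|\partial_tv_k\|_{2,\Gamma}+k^{-2}\|\Box_\Gamma v_k\|_{2,\Gamma}.$$
We claim that, for each interval $J$ of length $\tau_k$,
\begin{equation}\label{flux}
\int_Je_k^2\,dt\ls\frac\la{k\tau_k}\int_{3J}c_k^2\,dt .
\end{equation}
We have $\Box_\Gamma v_k=(\partial_z^2Q_kw+Q_kPw+[Q_k,L]w)_{|z=0}$. By Cauchy--Schwarz in the kernels, the last two terms have $L^2(\Gamma)$ norm $\ls k^{1/2}\la+k^{-1/2}\la^2\ls k^{1/2}\la/\tau_k$. Their contribution to $e_k^2$ is acceptable, because $\la/(k^2\tau_k)\le(k_0/k)^2\le c_k^2$. It remains to bound $Q_k\tilde w$ and $k^{-2}\partial_z^2Q_k\tilde w$ at $z=0$. For $k=k_0$ Bernstein's inequality suffices, since $\la/(k_0\tau_{k_0})=k_0$.

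Let $k>k_0$. Take $\zeta\in C_c^\infty(3J)$ equal to $1$ on $J$, with $|\zeta^{(i)}|\ls\tau_k^{-i}$. Regard $Z=\zeta(t)Q_k^\pm\tilde w$ as a function of $z$ with values in $\mathcal K=L^2(\R_t\times\Gamma)$. As $\partial_t^2-L(z)$ is symmetric in $\mathcal K$, the integrable function $\mathcal J(z)=\operatorname{Im}(Z_z,Z)_{\mathcal K}$ satisfies $\mathcal J'=-\operatorname{Im}(PZ,Z)_{\mathcal K}$. Therefore
$$\sup|\mathcal J|\le\|PZ\|_{L^2(\R;\mathcal K)}\|Z\|_{L^2(\R;\mathcal K)}\ls\frac\la{\tau_k}\int_{3J}c_k^2 .$$
Take a real even Schwartz function $\varrho$ with spectrum in $[-\frac14,\frac14]$, $\varrho(0)=1$ and $\varrho''(0)=0$. Then $\tilde Z=\varrho(kz)Z$ has spectrum in $\pm[k/4,9k/4]$. By Bernstein's inequality and Plancherel's theorem,
\begin{align*}
\|Z(0)\|_{\mathcal K}^2+k^{-4}\|Z_{zz}(0)\|^2_{\mathcal K}&\ls k\|\tilde Z\|^2_{L^2(\R;\mathcal K)}\ls\Big|\int\operatorname{Im}(\tilde Z_z,\tilde Z)_{\mathcal K}\,dz\Big|\\
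&=\Big|\int\varrho(kz)^2\mathcal J\,dz\Big|\ls k^{-1}\sup|\mathcal J| .
\end{align*}
This proves \eqref{flux}.

\emph{Step 4: conclusion.} For $0\le\sigma\le2$ the operator $\cT^{-1}:L^2(\Gamma)\to H^\sigma(\Gamma)$ has norm $\ls\la^\sigma$. If $k>\theta\la$, then $\tau_k\ge|I|$, and \eqref{flux} gives $\|v_k\|_{L^2(I\times\Gamma)}\ls(\la/k)^{1/2}$. Summing in $k$ and using $H^{1-2/r}(\Gamma)\subset L^r(\Gamma)$, we obtain the second bound in \eqref{fs}.

Now let $k\le\theta\la$, and put $y_k(t)=\la^{-1}\|\cT^{-1}\partial_tv_k\|_{r,\Gamma}$. Define $\rho_1$ by $2/\rho_1+1/r=1/2$, so that $2<\rho<\rho_1$, and let $\sigma=1-2/r-1/\rho_1$. An interval $J$ of length $\tau_k$ is the union of $(k/k_0)^3$ intervals $J'$ of length $l=\la/k^2$. Apply (K2) and Duhamel's formula on $J'$ to $(\partial_t\pm i\sqrt{-\Delta_\Gamma})\cT^{-1}v_k$. This gives
$$\|y_k\|_{L^{\rho_1}(J')}\ls\la^\sigma\Big(\inf_{J'}e_k+\frac1l\int_{J'}e_k\Big)\ls\la^\sigma l^{-1/2}\|e_k\|_{L^2(J')}.$$
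Let $m\in\{2,\rho_1\}$. By \eqref{ck} and \eqref{flux}, $\|e_k\|_{L^2(J)}\ls\tau_k^{-1/2}(\tau_k^{-1}\int_{3J}c_k^2)^{1/m}$. We use H\"older's inequality on each $J'$, sum over $J'\subset J$ by $\ell^2\subset\ell^m$, and then sum over adjacent intervals $J$ covering $I$. With $a_k=\int_{5I}c_k^2$ we get
$$\|y_k\|_{L^m(I)}\ls\la^\sigma\, l^{\frac1m-\frac1{\rho_1}-\frac12}\,\tau_k^{-\frac12-\frac1m}a_k^{1/m}=\la^{s(\rho,r)}(k/k_0)^{\frac3\rho-\frac3m}a_k^{1/m}.$$
The equality uses $l=\la^{-1}\tau_k^{-2}$, $\la\tau_k^3=(k/k_0)^3$ and $1-1/r=3/\rho$. By \eqref{ck}, $\sum a_k\ls\theta$. Lemma \ref{sum} then gives $\|\sum y_k\|_{L^\rho(I)}\ls\la^{s(\rho,r)}\theta^{1/\rho}$. This is the first bound in \eqref{fs} for $\la^{-1}u_t$. Replacing $\varphi$ by $\la(i\Lambda)^{-1}\Pi_\la\varphi$ gives it for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\theta=|I|=1$. The second bound in \eqref{fs} also applies to $\la^{-1}u_t$. So the Gagliardo--Nirenberg inequality in $t$ gives $\|T^\sharp_\la u\|_{L^\rho L^r(\Gamma)}\ls\la^{s(\rho,r)}$. Thus the theorem holds for each $\Pi_\la\varphi$ and each admissible pair. On the admissible line $s=\frac76-\frac5{3r}$. We sum over $\la$ by Lemma \ref{sum}, using one admissible pair on each side of $(\rho,r)$; here $m_i\ge2$.
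\end{proof}

\section{Problems with given forcing terms}\label{s4}

\subsection{The Neumann case}
For $\Phi=(\xi,\eta)$ we consider $u_{tt}-\Delta u+u=\xi$, $\partial_\nu u=\eta$, that is
\begin{equation}\label{lin}
u''+Au=\Phi\quad\text{in }I.
\end{equation}
Testing with eigenfunctions shows that the solution is unique and is given by Duhamel's formula. We set $\|U\|_{1/2}=\|\Lambda^{1/2}u\|_2+\|\Lambda^{-1/2}u'\|_2$ and
\begin{gather*}
\|u\|_{W}=\|u\|_{L^7L^{7/2}(\Omega)}+\|u\|_{L^5L^{5/2}(\Gamma)},\qquad
\|\Phi\|_{W'}=\|\xi\|_{L^{7/6}L^{7/5}(\Omega)}+\|\eta\|_{L^{5/4}L^{5/3}(\Gamma)},\\
\tn u_I=\sup_I\|U\|_{1/2}+\|\Phi\|_{W'(I)}.
\end{gather*}
By (K1) and Theorem \ref{T4}, $\|e^{\pm it\Lambda}\varphi\|_W\ls\|\Lambda^{1/2}\varphi\|_2$. By duality,
\begin{equation}\label{dual}
\Big\|\Lambda^{-1/2}\int_Ie^{\pm it\Lambda}\Phi\,dt\Big\|_2\ls\|\Phi\|_{W'},\qquad\text{hence}\quad\tn u_I\ls\|U(t_0)\|_{1/2}+\|\Phi\|_{W'}.
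\end{equation}
Let $K$ be a bounded operator from $H^1(\Omega)$ to $L^2(\Omega)$ or to $L^2(\Gamma)$. Suppose that $\rho\ge2$ and $\|Ke^{\pm it\Lambda}\varphi\|_{L^\rho L^r}\le C_K\|\Lambda^{1/2}\varphi\|_2$. Then each solution $u\in C(I;H^1(\Omega))$ of \eqref{lin} satisfies
\begin{equation}\label{transfer}
\|Ku\|_{L^\rho L^r}\ls C_K\tn u_I;\qquad\text{in particular}\quad\|u\|_W\ls\tn u_I .
\end{equation}
For the spectral truncations of $u$ this follows from \eqref{dual} and (K3). Fatou's lemma removes the truncation.

To reach the energy space we apply these estimates to time differences. Let $D_hu(t)=u(t+h)-u(t)$ and $I_h=[t_0,t_1-h]$. For $E=W$ or $E=W'$ put
$$[u]_E^2=\int_0^{|I|}\|D_hu\|^2_{E(I_h)}\frac{dh}{h^2},\qquad
\|\Phi\|^2_{N(I)}=\int_0^\infty\|D_h(1_I\Phi)\|^2_{W'(\R)}\frac{dh}{h^2}.$$

\begin{lemma}\label{N}
We have $\|\Phi\|_{N(I)}\approx[\Phi]_{W'}+|I|^{-1/2}\|\Phi\|_{W'(I)}$. If this is finite, then
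\begin{equation}\label{hardy}
\int_0^\infty\|1_I\Phi\|^2_{W'(t-h,t+h)}\frac{dh}{h^2}\ls\|\Phi\|^2_{N(I)}\qquad\text{for }t\in I.
\end{equation}
Moreover $\|\Phi\|_{N(J)}\ls\|\Phi\|_{N(I)}$ for intervals $J\subset I$, and $\|\Phi\|_{N(J)}$ is a continuous function of the endpoints of $J$ that vanishes when they coincide.
\end{lemma}
\begin{proof}
Consider one component of $\Phi$, with time exponent $\rho<2$, and let $m(h)=\|1_I\Phi\|_{W'(t,t+h)}$. By Minkowski's inequality,
$$2^{1/\rho}m(h)\le m(2h)+\|D_h(1_I\Phi)\|_{W'(t,t+h)}.$$
Take norms in $L^2((\eps,h_0),h^{-2}dh)$. The dilation costs a factor $2^{1/2}<2^{1/\rho}$, so that term can be absorbed. Letting $\eps\to0$,
$$\int_0^{h_0}m^2\frac{dh}{h^2}\ls\frac{\|\Phi\|^2_{W'(I)}}{h_0}+\int_0^{h_0}\|D_h(1_I\Phi)\|^2_{W'(t,t+h)}\frac{dh}{h^2}.$$
The same holds to the left of $t$. Letting $h_0\to\infty$ gives \eqref{hardy}. Taking $h_0=|I|/2$ and $t=t_0$ or $t=t_1$ bounds the two end pieces of $D_h(1_I\Phi)$. This gives $\ls$ in the equivalence, and the converse is immediate.

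Since $m$ is monotone, \eqref{hardy} shows that $h^{-1/2}m(h)\ls\|\Phi\|_{N(I)}$ and that $h^{-1/2}m(h)\to0$ as $h\to0$. The last assertions now follow from the equivalence, dominated convergence, and the subadditivity of $\|\Phi\|_{N(J)}$ in $J$.
\end{proof}

\begin{proposition}\label{main}
Let $u$ solve \eqref{lin}, with $B:=\|U(t_0)\|_\cH+\|\Phi\|_{N(I)}<\infty$. Then $U\in C(I;\cH)$ and
\begin{equation}\label{basic}
\sup_I\|U\|_\cH+[u]_W+\|u\|_{S(I)}\ls B .
\end{equation}
If $|I|\le\theta\le1$, $l\ge0$ and $\sup_I\|(|u|-l)_+\|_{4,\Gamma}\le\eps$, then
\begin{equation}\label{refined}
\|u\|_{L^{10/3}L^{10}(\Gamma)}\ls\|\Phi\|_{N(I)}+\theta^{\frac3{10}}B+\theta^{-\frac3{10}}B^{\frac35}\big(l|I|^{\frac3{10}}+\eps^{\frac25}B^{\frac35}\big)^{\frac25}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} By the spectral theorem,
\begin{equation}\label{spec}
\int_0^\infty\|\Lambda^{-1/2}(e^{\pm ih\Lambda}-1)\psi\|_2^2\,\frac{dh}{h^2}=\pi\|\psi\|_2^2 .
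\end{equation}
For $\psi=\int_Je^{\mp it\Lambda}\Phi\,dt$ we have $(e^{\pm ih\Lambda}-1)\psi=\int e^{\mp it\Lambda}D_h(1_J\Phi)\,dt$. The integrand is supported in two intervals of length at most $1$. So \eqref{dual} and \eqref{spec} give $\|\psi\|_2\ls\|\Phi\|_{N(J)}$. With Lemma \ref{N}, this shows that $U\in C(I;\cH)$ and $\sup\|U\|_\cH\ls B$.

Let $\omega(h)=\tn{D_hu}_{I_h}$. By \eqref{dual}, $\omega(h)\ls\|U(t_0+h)-U(t_0)\|_{1/2}+\|D_h\Phi\|_{W'(I_h)}$. The free part of the first term is controlled by \eqref{spec}. Its Duhamel part is controlled by \eqref{dual} and \eqref{hardy}. Thus
\begin{equation}\label{om}
\int_0^{|I|}\omega(h)^2h^{-2}\,dh\ls B^2,
\end{equation}
and $[u]_W\ls B$ by \eqref{transfer}.

\emph{Step 2: hyperbolic and elliptic parts.} By time reversal it suffices to prove the remaining bounds on the left half $I'$ of $I$. From now on mixed norms are taken over $I'$. Let $\la_j=2^{j+1}/|I|$ for $j\ge0$. Fix $\psi_0\in C_c^\infty(0,1/2)$ with integral $1$, and put $\psi_j(s)=\psi_0(s)-\frac12\psi_0(s/2)$ for $j\ge1$. Define
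$$w_j(t)=\int\psi_j(s)\,u(t+s/\la_j)\,ds .$$
Define $\Phi_j$ in the same way from $\Phi$. Define $\tilde w_j$ from $u$ with the kernel $\psi_j-\psi_j''$. Then $u=\sum w_j$ in $C(I';H^1(\Omega))$. By \eqref{lin}, $(A+\la_j^2)w_j=\la_j^2\tilde w_j+\Phi_j$, so
$$w_j=y_j+z_j,\qquad y_j=\la_j^2R_{\la_j}\tilde w_j,\qquad z_j=R_{\la_j}\Phi_j .$$
For $j\ge1$ the kernels have mean zero. Hence $\tilde w_j$, $\Phi_j$ and $\la_j^{-1}\partial_t\Phi_j$ are averages of differences $D_h$ with $h\approx1/\la_j$. By \eqref{om} and Lemma \ref{N} there are sequences with $\|b\|_{\ell^2}\ls B$, $b_0=B$ and $\|d\|_{\ell^2}\ls\|\Phi\|_{N(I)}$ such that
$$\tn{\tilde w_j}_{I'}\le\la_j^{-1/2}b_j\ \ (j\ge1),\qquad
\|\Phi_j\|_{W'}+\la_j^{-1}\|\partial_t\Phi_j\|_{W'}\le\la_j^{-1/2}d_j\ \ (j\ge0).$$

\emph{Step 3: the elliptic part.} Since $|I'|\ge1/\la_j$, the Gagliardo--Nirenberg inequality in $t$ and \eqref{res} give
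$$\|z_j\|_{L^\rho L^{10}(Y)}\ls\la_j^{\frac12-\frac1\rho-\frac{\dim Y}{10}}d_j,\qquad\rho\in\{2,\infty\},\quad Y\in\{\Omega,\Gamma\}.$$
By Lemma \ref{sum}, $\|\sum|z_j|\|_S\ls\|\Phi\|_{N(I)}$.

\emph{Step 4: the hyperbolic part.} Let $T^\flat=\sum_mT^\flat_m\Pi_m$, where $m$ is dyadic, and $T^\sharp=\Tr-T^\flat$. Both are bounded from $H^1(\Omega)$ to $L^2(\Gamma)$. For $j\ge1$ put $y_j^\flat=T^\flat y_j$ and $y_j^\sharp=T^\sharp y_j$. If $\frac12<s<\frac52$, then
$$\sum_mm^{s-1/2}\la^2(\la^2+m^2)^{-1}\ls\la^{s-1/2}.$$
So, by \eqref{transfer}, a bound $\|K_0e^{\pm it\Lambda}\Pi_m\varphi\|_{L^\rho L^r}\le C_0m^s\|\varphi\|_2$ for all $m$ implies $\|K_0y_j\|_{L^\rho L^r}\ls C_0\la_j^{s-1}b_j$. We apply this to (K1), to \eqref{fs}, and to the Gagliardo--Nirenberg bounds $\|\Pi_m\varphi\|_r\ls m^{3/2-3/r}\|\varphi\|_2$. We obtain
\begin{gather}
\|y_j\|_{L^4L^{10}(\Omega)}\ls\la_j^{-\frac1{20}}b_j,\quad
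\|y_j\|_{L^\infty L^{10}(\Omega)}\ls\la_j^{\frac15}b_j,\quad
\sup_{I'\times\overline\Omega}|y_j|\ls\la_j^{\frac12}b_j,\label{y1}\\
\|y_j^\flat\|_{L^\rho L^r(\Gamma)}\ls\theta^{\frac1\rho}\la_j^{s(\rho,r)-1}b_j,\qquad
\|y_j^\sharp\|_{L^2L^{10}(\Gamma)}\ls\theta^{-\frac12}\la_j^{-\frac15}b_j,\label{y2}
\end{gather}
for all admissible pairs with $r>5/2$.

For $j=0$ put $y_0^\flat=0$ and $y_0^\sharp=\Tr y_0$. By Step 1, $\|\tilde w_0(t)\|_{H^1}\ls B$. Hence $\|y_0(t)\|_6+\|y_0(t)\|_{4,\Gamma}\ls B$ and $|y_0|\ls\la_0^{1/2}B$. As $|I'|=1/\la_0$, H\"older's inequality gives \eqref{y1}--\eqref{y2} for $j=0$ as well. Since $s(10/3,10)=1$, Lemma \ref{sum} yields
$$\Big\|\sum|y_j|\Big\|_{L^5L^{10}(\Omega)}\ls B,\qquad\Big\|\sum|y_j^\flat|\Big\|_{L^{10/3}L^{10}(\Gamma)}\ls\theta^{3/10}B .$$

On $\Gamma$ we have $|w_j|\le|z_j|+|y_j^\flat|+n_j$, where $n_j=\min\{|w_j|,|y_j|,|y_j^\sharp|\}$. At each time, $|w_j|$ is at most $Cl$ plus a function of $L^4(\Gamma)$ norm $\ls\eps$. With the last bound in \eqref{y1}, this gives
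$$\|n_j\|_{L^\infty L^{10}(\Gamma)}\ls l+\eps^{2/5}\la_j^{3/10}b_j^{3/5}.$$
Combine this with the second bound in \eqref{y2} through Lemma \ref{sum}, with $\vartheta=2/5$, $m_0=2$ and $m_1=10$. Then $\|\sum n_j\|_{L^{10/3}L^{10}(\Gamma)}$ is bounded by the last term of \eqref{refined}, which proves \eqref{refined}. The choice $\theta=1$, $l=0$, $\eps=CB$ completes the proof of \eqref{basic}.
\end{proof}

\subsection{The dynamical case}
Let $\cD$ be the harmonic extension operator. It maps $L^2(\Gamma)$ to $L^2(\Omega)$, and $H^1(\Gamma)$ to $H^{3/2}(\Omega)\subset L^{12}(\Omega)$.

\begin{proposition}\label{dyn}
Let $\kappa=1$.
\begin{enumerate}
\item[(i)] If $U\in C(I;\cH)$ and $u_{tt}-\Delta u=\xi\in L^1L^2(\Omega)$, then
$$\|u\|_{L^4L^{12}(\Omega)}+\|u\|_S\ls\sup_I\|U\|_\cH+\|\xi\|_{L^1L^2(\Omega)}.$$
\item[(ii)] Replace $(f(u),g(u))$ in \eqref{P} by a given $\Phi\in L^1(I;H^0)$. For $U_0\in\cH$ the resulting problem has a unique solution, and any two such solutions satisfy
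$$\sup_I\|U-\tilde U\|_\cH+\|u-\tilde u\|_S\ls\|U_0-\tilde U_0\|_\cH+\|\Phi-\tilde\Phi\|_{L^1(I;H^0)}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $v=\Tr u$ and $w=u-\cD v\in C(I;H_0^1(\Omega))$. Then $w_t=u_t-\cD v_t$ and $u_{tt}=-\Lambda_D^2w+\xi$. So $w$ equals the Dirichlet wave with data $(w(t_0),u_t(t_0))$ and forcing $\xi$, minus
$$\int_{t_0}^t\cos((t-s)\Lambda_D)\,\cD v_t(s)\,ds .$$
Green's formula gives $(\cD\eta,\Lambda_D^2\varphi)_{L^2(\Omega)}=-(\eta,\partial_\nu\varphi)_{L^2(\Gamma)}$. Hence the dual of (K4) reads $\|\Lambda_D\int_Ie^{\pm is\Lambda_D}\cD\eta\,ds\|_2\ls\|\eta\|_{L^2(I\times\Gamma)}$. Now (K1) and (K3) give the bound in $L^4L^{12}(\Omega)$. The bound in $S$ follows by interpolation with $L^\infty L^6(\Omega)$ and from $H^1(\Gamma)\subset L^{10}(\Gamma)$.

(ii) Apply the linear energy identity \cite[Lemma 2.2]{V3} to $u-\tilde u$. As the damping is monotone, this gives the bound in $\cH$, and (i) gives the rest. When $\Phi$ is a step function of $t$ with bounded values, existence is a case of \cite[Theorem 6.2]{V3}. The general case follows by density. The damping term passes to the limit because $v_t$ converges in $L^2(I\times\Gamma)$ and $\beta\int\!\!\int_\Gamma|v_t|^\mu$ stays bounded.
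\end{proof}

\section{Local theory}\label{s5}

\subsection{Existence, uniqueness and continuation}
We make the following assumption.
\begin{enumerate}
\item[(A)] $f,g\in C^1(\R)$ and $|f'(u)|\le a_fu^4+b$. If $\kappa=0$ then $|g'(u)|\le a_gu^2+b$. If $\kappa=1$ then $g'$ has polynomial growth.
\end{enumerate}
We take $b\ge1+|f(0)|+|g(0)|$. We call $f$ \emph{subcritical} if $a_f$ can be made arbitrarily small by increasing $b$. We call $g$ subcritical if the same holds for $a_g$, or if $\kappa=1$.

\begin{theorem}\label{local}
Let (A) hold. For every $U_0\in\cH$ problem \eqref{P} has a unique maximal solution, which depends continuously on $U_0$ as in Theorem \ref{T1}. If $T_{\max}<\infty$, then at least one of the following fails as $t\to T_{\max}^-$:
\begin{enumerate}
\item[(a)] $\|U(t)\|_\cH$ is bounded;
\item[(b)] $f$ is subcritical, or $u(t)$ converges in $L^6(\Omega)$;
\item[(c)] $g$ is subcritical, or $u(t)$ converges in $L^4(\Gamma)$.
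\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--4 we take $\kappa=0$. Then \eqref{P} is \eqref{lin} with $\Phi=\cF(u):=(u+f(u),g(u))$.

\emph{Step 1: nonlinear estimates.} Put
\begin{gather*}
\sigma_\Omega=\|u\|_{L^{28/5}L^{28/3}(\Omega)},\qquad\sigma_\Gamma=\|u\|_{L^{10/3}L^{10}(\Gamma)}+\|u\|_{L^{10}L^5(\Gamma)},\\
\mathcal V(u)=a_f\sigma_\Omega^4+a_g\sigma_\Gamma^2+b|I|^{3/5}.
\end{gather*}
H\"older's inequality gives
\begin{gather}
\sigma_\Omega\le\|u\|_{L^5L^{10}(\Omega)}^{25/28}\|u\|_{L^\infty L^6(\Omega)}^{3/28},\qquad
\|u\|_{L^{10}L^5(\Gamma)}\le\|u\|^{1/3}_{L^{10/3}L^{10}(\Gamma)}\|u\|_{L^\infty L^4(\Gamma)}^{2/3},\label{int}\\
\|\cF(u)-\cF(\tilde u)\|_{W'}\ls(\mathcal V(u)+\mathcal V(\tilde u))\|u-\tilde u\|_W,\label{lip}
\end{gather}
and also
$$|I|^{-1/2}\|u^5\|_{L^{7/6}L^{7/5}(\Omega)}\le\|u\|^5_{L^{14}L^7(\Omega)}\le\sigma_\Omega^2\|u\|^3_{L^\infty L^6(\Omega)},$$
$$|I|^{-1/2}\|u^3\|_{L^{5/4}L^{5/3}(\Gamma)}\le\|u\|^3_{L^{10}L^5(\Gamma)}.$$
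Applied to time translates, \eqref{lip} gives $[\cF(u)]_{W'}\ls\mathcal V(u)[u]_W$. Let $u$ and $B$ be as in Proposition \ref{main}. Then $\sigma_\Omega+\sigma_\Gamma\ls B$, and by Lemma \ref{N}
\begin{equation}\label{NL}
\|\cF(u)\|_{N(I)}\ls a_fB^3\sigma_\Omega^2+a_gB\sigma_\Gamma^2+b|I|^{3/10}(1+B).
\end{equation}

\emph{Step 2: uniqueness and existence.} For any solution, $\mathcal V$ is small on short intervals. So \eqref{lip}, \eqref{dual} and \eqref{transfer} give uniqueness.

Fix $\bar U_0\in\cH$ and a small $\eps>0$. Choose $I=[0,T]$ with $T^{3/10}\le\eps^2$, and so short that $\sigma_\Omega+\sigma_\Gamma\le\eps$ for the free wave with data $\bar U_0$. Let $\|U_0-\bar U_0\|_\cH\le\eps$ and $\|\Phi\|_{N(I)}\le\eps$. The solution $u$ of \eqref{lin} then has $\sigma_\Omega+\sigma_\Gamma\ls\eps$. By \eqref{NL}, $\|\cF(u)\|_{N(I)}\le C\eps^2\le\eps$, with $C$ independent of $\eps$. The ball $\{\|\Phi\|_{N(I)}\le\eps\}$ is closed in $W'$ by Fatou's lemma. On it, $\Phi\mapsto\cF(u)$ is a contraction for the norm of $W'$, by \eqref{lip}. The fixed point gives a solution. By uniqueness and compactness, every solution has $\|\cF(u)\|_{N(I)}<\infty$ for $I\subset[0,T_{\max})$.

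\emph{Step 3: continuous dependence.} Let $U_0^n\to U_0$ within the ball of data used in Step 2. By \eqref{lip}, $u^n\to u$ in $W$. Passing to a subsequence, we may assume convergence a.e. in $I\times\Omega$ and in $I\times\Gamma$. Put
$$E_n=\|U_0^n-U_0\|_\cH+\|\cF(u^n)-\cF(u)\|_{N(I)}\le4\eps .$$
Write $D_hg(u)=\mathcal G_h(u)D_hu$, where $\mathcal G_h(u)=\int_0^1g'(u+sD_hu)\,ds$. With $d=u^n-u$,
$$D_h(g(u^n)-g(u))=\mathcal G_h(u^n)D_hd+(\mathcal G_h(u^n)-\mathcal G_h(u))D_hu .$$
By \eqref{basic}, the first term contributes at most $C\mathcal V(u^n)E_n$ to the seminorm $[\,\cdot\,]_{W'}$. For the second, let the index $+$ denote the time shift by $h$. Then $|\mathcal G_h(u^n)-\mathcal G_h(u)|\le r_n+C(d^2+d_+^2)$, where
$$r_n=\min\{|\mathcal G_h(u^n)-\mathcal G_h(u)|,\ C(1+u^2+u_+^2)\}\to0\quad\text{a.e.}$$
The contribution of $r_n$ tends to $0$ by dominated convergence. The contribution of $d^2+d_+^2$ is at most $CE_n^2[u]_W$. The interior component is treated in the same way, with fourth powers. Also $\cF(u^n)\to\cF(u)$ in $W'$. By Lemma \ref{N}, $E_n\le o(1)+C\eps E_n$, so $E_n\to0$ if $\eps$ is small. Now apply \eqref{basic}. For general $T<T_{\max}$, the set $U([0,T])$ is compact, so finitely many such steps suffice.

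\emph{Step 4: continuation.} Suppose that $T=T_{\max}<\infty$ and that (a)--(c) hold. Let $M=\sup\|U\|_\cH$. For $t_0\le t_1<T$ put $n(t_1)=\|\cF(u)\|_{N([t_0,t_1])}$. By Lemma \ref{N}, $n$ is continuous and $n(t_0)=0$. As long as $n\le1$ we have $B\le M+1$. Below, $o(1)$ refers to $t_0\to T$ and is uniform in such $t_1$.

A subcritical nonlinearity contributes $o(1)$ to \eqref{NL}. If $u(t)$ converges in $L^6(\Omega)$, then $\sup_t\|(|u|-l)_+\|_6\to0$ as $l\to\infty$. Applying \eqref{int} to $(|u|-l)_+$ gives $\sigma_\Omega=o(1)$. If $u(t)$ converges in $L^4(\Gamma)$, we get $\|u\|_{L^{10}L^5(\Gamma)}=o(1)$ in the same way. In this case we also use \eqref{refined}, choosing first $\theta$ small, then $l$ large, and finally $t_0$ close to $T$. This gives $\sigma_\Gamma\le Cn+o(1)$.

In all cases, \eqref{NL} yields $n\le C(M)n^2+o(1)$. By continuity, $n\le1$ on $[t_0,T)$ when $t_0$ is close to $T$. By Lemma \ref{N} and monotone convergence, $\|\cF(u)\|_{N([t_0,T])}<\infty$. By Proposition \ref{main}, $u$ is a solution in $[0,T]$, and Step 2 extends it. This is a contradiction.

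\emph{Step 5: the case $\kappa=1$.} Now $u\mapsto g(u)$ is Lipschitz on bounded sets from $H^1(\Gamma)$ to $L^2(\Gamma)$, and
$$\|f(u)-f(\tilde u)\|_{L^1L^2(\Omega)}\ls(|I|^{1/5}+\|u\|_S+\|\tilde u\|_S)^4\|u-\tilde u\|_S .$$
Choose $I$ short, so that the unforced solution with data $\bar U_0$ is small in $S$. By Proposition \ref{dyn}(ii), for data near $\bar U_0$ the map $\Phi\mapsto(f(u),g(u))$ is a contraction on a small ball of $L^1(I;H^0)$. The same estimates give uniqueness and Lipschitz dependence.

Suppose that $T_{\max}<\infty$ and that (a) and (b) hold. Note that $|u|^5\le(2l)^5+2u^4(|u|-l)_+$. In either case of (b) we get, for each $\eps>0$,
$$\|f(u)\|_{L^1L^2(\Omega)}\le\eps\|u\|^4_{L^4L^{12}(\Omega)}+C_\eps|I| .$$
Proposition \ref{dyn}(i) and a continuity argument then bound $u$ in $L^4L^{12}(\Omega)$ up to $T_{\max}$. So $(f(u),g(u))\in L^1(0,T_{\max};H^0)$, and the solution extends.
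\end{proof}

\subsection{Multiplier identities}
For a solution $u$ we set $\mathcal L=\frac12(u_t^2-|\nabla u|^2)+F(u)$, and we define a measure on $\overline\Omega$ by
$$d\m_t=\big[\tfrac12(u_t^2+|\nabla u|^2)-F(u)\big]dx-(1-\kappa)G(u)\,d\sigma,$$
where $d\sigma$ is the surface measure of $\Gamma$.

\begin{lemma}\label{mult}
Let (A) hold and let $u$ be a solution in $[0,T)$, with $T<\infty$. If $\kappa=1$, then $\partial_\nu u\in L^2((0,T')\times\Gamma)$ for $T'<T$, with norm bounded in terms of $T$ and $\sup_{[0,T']}\|U\|_\cH$. For smooth functions $\phi(t,x)$, $\chi(x)$ and a smooth field $X(x)$ tangent to $\Gamma$,
\begin{equation}\label{E}
\frac d{dt}\int\phi\,d\m_t=\int\phi_t\,d\m_t-\int_\Omega u_t\nabla u\cdot\nabla\phi+\kappa\int_\Gamma\phi u_t\partial_\nu u,
\end{equation}
\begin{multline}\label{M}
\frac d{dt}\int_\Omega u_t(X\cdot\nabla u+\chi u)=\int_\Omega\chi\big(u_t^2-|\nabla u|^2+uf(u)\big)\\
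-\int_\Omega\big(\mathcal L\dv X+\nabla u\cdot DX\,\nabla u+u\nabla u\cdot\nabla\chi\big)\\
+\kappa\int_\Gamma\partial_\nu u\,(X\cdot\nabla_\Gamma u+\chi u)+(1-\kappa)\int_\Gamma\big(\chi ug(u)-G(u)\dv_\Gamma X\big).
\end{multline}
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $v=\Tr u\in H^1((0,T')\times\Gamma)$, as is always the case for $\kappa=1$. Mollify in time. After this, $u-\cD v$ takes values in $H^2\cap H_0^1(\Omega)$. Then smooth $v$ on $\Gamma$ in the term $\cD v$. On compact subintervals of $(0,T')$ we obtain $u^n\in C^\infty_tH^2(\Omega)$ converging to $u$ in $C_tH^1\cap C^1_tL^2$, with $u^n_{tt}-\Delta u^n\to f(u)$ in $L^1L^2$ and with traces converging in $H^1$ of space--time.

For $u^n$ the usual integrations by parts are valid. For a field $X$ equal to $\nu$ on $\Gamma$, the multiplier $X\cdot\nabla u^n$ produces the boundary integrand $\frac12(|\partial_\nu u^n|^2+|u^n_t|^2-|\nabla_\Gamma u^n|^2)$. Applied to differences, this Rellich identity shows that $\partial_\nu u^n$ converges in $L^2$. We denote the limit by $\partial_\nu u$. If $\kappa=0$ it equals $g(u)$, by \eqref{weak}.

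We pass to the limit in the identities for the multipliers $\phi u^n_t$ and $X\cdot\nabla u^n+\chi u^n$. The chain rule applies to $F(u)$ and $G(v)$, because $f(u)\nabla_{t,x}u$ and $g(v)(v_t,\nabla_\Gamma v)$ are integrable. This gives \eqref{E} and \eqref{M}. In the Rellich identity the source contributes $\int_\Gamma F(u)-\int_\Omega F(u)\dv X$. For $\kappa=1$ this is controlled by $\|u\|_V$, which gives the bound on $\partial_\nu u$.

\emph{Step 2.} Let $\kappa=0$. All integrals in \eqref{E} and \eqref{M} are then continuous functions of $U\in\cH$. By continuous dependence, it is enough to show that $v\in H^1((0,T')\times\Gamma)$ for a dense set of data.

We take $u_1\in C_c^\infty(\Omega)$, and $u_0\in H^2(\Omega)$ with $\partial_\nu u_0=g(u_0)$. Such data are dense. Indeed, given $\bar u\in C^\infty(\overline\Omega)$, choose $\zeta\in H^2\cap H_0^1(\Omega)$ with $\partial_\nu\zeta=g(\bar u)-\partial_\nu\bar u$, and take $u_0=\bar u+\zeta-\zeta_n$, where $\zeta_n\in C_c^\infty(\Omega)$ tends to $\zeta$ in $H^1$.

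Extend $u$ by $u_0+tu_1$ for $-1\le t<0$. There it solves $u''+Au=\cF(u)$, up to an interior error that is bounded in $L^2(\Omega)$. Let $z(t)=u(t)-u(t-h)$. It has data $(hu_1,0)$, and its forcing is $\cF(u)-\cF(u(\cdot-h))$ plus a term of size $O(h)$ in $L^1L^2(\Omega)$. The latter is handled by Minkowski's inequality. Using \eqref{lip} on finitely many intervals where $\mathcal V$ is small, we get $\sup\|(z,z')\|_{1/2}+\|z\|_W=O(h)$ on $[0,T']$. Hence $v_t\in L^5L^{5/2}(\Gamma)$ and $\Lambda^{-1/2}u_{tt}\in L^\infty L^2(\Omega)$.

By interpolation, $u\in L^{10}L^{15/2}(\Omega)$ and $v\in L^6L^6(\Gamma)$. So $g(v)\in L^2L^2(\Gamma)$. Also $f(u)\in L^2L^{3/2}(\Omega)$, and therefore $\Lambda^{-1/2}f(u)\in L^2L^2(\Omega)$. Elliptic regularity for $Au=\cF(u)-u''$ gives $u\in L^2H^{3/2}(\Omega)$. Thus $v\in L^2H^1(\Gamma)$.
\end{proof}

\section{Non--concentration and proofs of Theorems \ref{T1}--\ref{T3}}\label{s6}

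\subsection{Non--concentration of the potential energy}
We denote closed balls by $B_d$.

\begin{proposition}\label{nc}
Let \eqref{model} and \eqref{range} hold with $\gamma,\delta\le0$. Let $u$ be a solution in $[0,T)$, with $T<\infty$ and $U$ bounded in $\cH$. Then for every $x_0\in\overline\Omega$
$$\lim_{d\to0}\ \varlimsup_{t\to T^-}\Big(\int_{\Omega\cap B_d(x_0)}|F(u)|+(1-\kappa)\int_{\Gamma\cap B_d(x_0)}|G(u)|\Big)=0 .$$
\end{proposition}

\begin{proof}
Translate so that $T=0$ and $x_0=0$. Since $F,G\le0$, we have $\m_t\ge0$. As $t\to0^-$, $u(t)$ converges to some $u_*$, strongly in $L^2(\Omega)$ and weakly in $H^1(\Omega)$.

\emph{Step 1: the energy outside the cone.} For $d\ge0$ put
$$m(t,d)=\m_t(B_{d+|t|})+\kappa\int_t^0\!\!\int_\Gamma|u_t\partial_\nu u|,$$
which is finite by Lemma \ref{mult}. Use \eqref{E} with $\phi=\varphi(|x|+t)$, where $\varphi$ is nonincreasing and approximates $1_{(-\infty,d]}$ from above. This shows that $m$ is nonincreasing in $t$. It is also nondecreasing and right continuous in $d$. So $m(t,d)\to\inf_sm(s,0)$ as $(t,d)\to0$, and
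\begin{equation}\label{ext}
\m_t(B_{d+|t|}\setminus B_{|t|})=m(t,d)-m(t,0)\to0\qquad\text{as }(t,d)\to0 .
\end{equation}
From now on $R\to0$, and all bounds are uniform in $t\in[-R,0)$. Since $u_*\in L^6(\Omega)$, we have $\|u_*\|_{L^2(\Omega\cap B_{2R})}=o(R)$. Integrating $u_t$ in time and using \eqref{ext},
\begin{equation}\label{ext2}
\|u(t)\|_{L^2(\Omega\cap B_{2R}\setminus B_R)}=o(R).
\end{equation}

\emph{Step 2: the dilation identity.} If $0\in\Omega$, let $X=x$. If $0\in\Gamma$, let $X$ be the Euler field of a chart centered at $0$ that flattens $\Gamma$. Near $0$ the field $X$ is tangent to $\Gamma$, and
$$X=x+O(|x|^2),\qquad DX=\mathrm{Id}+O(|x|),\qquad\dv_\Gamma X=2+O(|x|).$$
Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\nabla\chi|\ls1/R$. Set
$$\mathcal Q(t)=t\int\chi\,d\m_t+\int_\Omega\chi u_t(X\cdot\nabla u+u).$$
Add \eqref{E} for $\phi=t\chi$ and \eqref{M} for the field $\chi X$. The terms containing $\nabla\chi$ are $o(1)$, by \eqref{ext} and \eqref{ext2}. The other interior terms that are quadratic in $(u_t,\nabla u)$ cancel up to $O(R)$. Thus
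\begin{multline*}
\mathcal Q'=\int_\Omega\chi\,(uf-4F)+(1-\kappa)\int_\Gamma\chi\,(ug-3G)\\
+\kappa\int_\Gamma\chi\,\partial_\nu u\,(tu_t+X\cdot\nabla_\Gamma u+u)+o(1).
\end{multline*}
In the first two integrals the critical powers give $\gamma u^6/3\le0$ and $\delta u^4/4\le0$. Subcritical powers give $o(1)$, by H\"older's inequality. If $\kappa=1$, then $\|\chi u\|_{2,\Gamma}\ls R^{3/4}\|u\|_{8,\Gamma}$. So the time integral of the third term is $O(R^{5/4})$, by Lemma \ref{mult}. Hence $\mathcal Q(t)-\mathcal Q(-R)\le o(R)$.

By \eqref{ext}, $|\mathcal Q(t)|\le C|t|+o(R)+C\|u(t)\|_{L^2(\Omega\cap B_{2R})}$. Letting $t\to0^-$ we conclude that $-\mathcal Q(-R)\le o(R)$.

\emph{Step 3.} Since $X$ is tangent to $\Gamma$, at time $-R$ we have
\begin{align*}
\int_\Omega\chi(X\cdot\nabla u+u)^2&=\int_\Omega\chi(X\cdot\nabla u)^2+\int_\Omega(\chi-\dv(\chi X))u^2\\
&\le R^2\int_\Omega\chi|\nabla u|^2+o(R^2),
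\end{align*}
where we used $\dv X\ge1$, \eqref{ext} and \eqref{ext2}. By Young's inequality,
$$-\mathcal Q(-R)\ge R\Big(\int_\Omega\chi|F(u)|+(1-\kappa)\int_\Gamma\chi|G(u)|\Big)-o(R).$$
So the bracket, evaluated at time $-R$, tends to $0$. Together with \eqref{ext} this proves the proposition.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Under \eqref{range} the nonlinearities \eqref{model} satisfy (A), and they are subcritical when the inequalities are strict. So Theorem \ref{local} gives everything except \eqref{EI}. For $\kappa=0$, \eqref{EI} is \eqref{E} with $\phi=1$. For $\kappa=1$ it follows from \cite[Lemma 2.2]{V3} and the chain rule, since $(f(u),g(u))\in L^1(0,T;H^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $T=T_{\max}<\infty$. Since $F,G\le0$, \eqref{EI} gives condition (a) of Theorem \ref{local}. Let $u_*$ be the limit of $u(t)$ in $L^2(\Omega)$ as $t\to T^-$, and let $z=u(t)-u_*$.

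If $g$ is not subcritical, then $\kappa=0$, $q=4$ and $\delta<0$. We argue as in P.-L.~Lions' concentration--compactness lemma. Fix $\eps>0$. By Proposition \ref{nc}, $\overline\Omega$ is covered by finitely many open balls $O_i$ with $\varlimsup_{t\to T^-}\|z\|_{L^4(\Gamma\cap O_i)}\le\eps$. Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i^2=1$ on $\overline\Omega$. Then $\sum\|\chi_iz\|^2_{H^1}=\|z\|^2_{H^1}+O(\|z\|_2^2)$, and $\|z\|_2\to0$. By the trace inequality,
$$\varlimsup_{t\to T^-}\int_\Gamma z^4\le\varlimsup_{t\to T^-}\sum_i\|z\|^2_{L^4(\Gamma\cap O_i)}\|\chi_iz\|^2_{4,\Gamma}\ls\eps^2\sup_t\|z\|^2_{H^1}.$$
So (c) holds. If $f$ is not subcritical, then $p=6$ and $\gamma<0$. The same argument with $\int_\Omega z^6\le\sum\|z\|^4_{L^6(\Omega\cap O_i)}\|\chi_iz\|_6^2$ gives (b). This contradicts Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u$ be an energy solution in $[0,T]$ with $b:=-2\cE(U_0)>0$. Put $r=\min\{p,q\}>2$ and $y=\|u\|^2_{H^0}+b(t+t_*)^2$, with $t_*$ such that $y'(0)>0$. Testing the equation with $u$, after mollifying in time, and using $\cE(U(t))\le-b/2$, we get
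$$y''\ge(r+2)(\|u'\|_{H^0}^2+b)\ge\frac{r+2}4\,\frac{(y')^2}y .$$
So $y^{-(r-2)/4}$ is positive and concave, and $T\le4y(0)/((r-2)y'(0))$. This proves (i).

In case (ii) the space $V$ is not embedded in $L^p(\Omega)$, respectively in $L^q(\Gamma)$. Hence there are smooth $u_0^n\to0$ in $V$ with $b_n=-2\cE(u_0^n,0)\to\infty$. The choice $t_*=\|u_0^n\|_{H^0}/\sqrt{b_n}$ gives $T\le4t_*/(r-2)$, which tends to $0$.
\end{proof}

\end{document}
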